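\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bN}{\mathbb N}
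\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\uK}{\underline{K}}
\newcommand{\Kalg}{\overline{K}{}_1^{\mathrm{alg}}}
\newcommand{\au}{\approx_{\mathrm u}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pext}{Pext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Thom}{Th}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ob}{ob}

\title[Rokhlin actions of fusion categories]{Classification of Rokhlin actions of fusion categories by K-theory and traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Rokhlin actions of a unitary fusion category on unital, simple, separable, nuclear, $\cZ$-stable C$^*$-algebras in the UCT class are classified up to cocycle conjugacy by the induced action of the fusion ring on K-theory and traces.
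In particular, Rokhlin $G$-kernels of a finite group on these algebras are classified by their lifting obstruction and the $G$-module $KT_u$.
This removes the real rank zero hypothesis from a theorem of Gir\'on Pacheco and Szab\'o and confirms their conjecture.
We also determine the range of the invariant, which turns out to depend only on the fusion rules.
For finite groups and algebras of real rank zero, the only constraint is the complete cohomological triviality of the K-groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The classification of finite symmetries of operator algebras goes back to Connes and Jones \cite{Co77,Jo80}.
They showed that a faithful $G$-kernel $G\to\Out(\mathcal R)$ of a finite group on the hyperfinite II$_1$ factor is determined up to conjugacy by its lifting obstruction in $H^3(G,\bT)$.
For simple C$^*$-algebras one must also take K-theory into account.
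Izumi \cite{Iz04I,Iz04II} proved that finite group actions with the Rokhlin property on unital UCT Kirchberg algebras, and on unital simple nuclear UCT algebras of tracial rank zero, are classified by the induced modules in K-theory.
In the purely infinite case he showed that the modules which occur are exactly the completely cohomologically trivial ones.

Gir\'on Pacheco and Szab\'o \cite{GS26} recently extended Izumi's theorems to $G$-kernels, following earlier work under a UHF-stability assumption \cite{GP25}.
Call a C$^*$-algebra \emph{classifiable} if it is unital, simple, separable, nuclear, $\cZ$-stable and satisfies the UCT.
Their main theorem \cite[Theorem A]{GS26} classifies Rokhlin $G$-kernels on UCT Kirchberg algebras by the lifting obstruction and the K-theory modules, and they prove the ordered version for classifiable algebras of real rank zero.
Without real rank zero they need the action on the total invariant $\uK T_u$ of \cite{CGSTW}, which includes K-theory with coefficients and Hausdorffised algebraic $K_1$.
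They conjecture that the action on the invariant $KT_u$, consisting of K-theory, the class of the unit, traces and the pairing, is enough.
They also propose actions of tensor categories as a further direction.

In this paper we prove their conjecture, and we do so for an arbitrary unitary fusion category $\cC$.
An action of $\cC$ on $A$ makes $K_0(A)$, $K_1(A)$ and $\Aff T(A)$ into modules over the fusion ring $R=\bZ[\cC]$.
The Rokhlin property for such an action is given in Definition \ref{def:Rokhlin}, and it agrees with the usual one for group actions and $G$-kernels.
The following is Theorem \ref{thm:main}.

\begin{introthm}\label{intro:main}
Let $\alpha$ and $\beta$ be Rokhlin actions of a unitary fusion category $\cC$ on classifiable C$^*$-algebras $A$ and $B$.
Then $\alpha$ and $\beta$ are cocycle conjugate if and only if there is an $R$-linear isomorphism $KT_u(A)\to KT_u(B)$.
Every such isomorphism is induced by a cocycle conjugacy.
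\end{introthm}

The case $\cC=\Hilb(G,\omega)$ gives the conjecture; see Corollary \ref{cor:kernels}, which also covers the stabilisations of classifiable algebras.

\begin{introcor}\label{intro:kernels}
Let $G$ be a finite group.
Two Rokhlin $G$-kernels on classifiable C$^*$-algebras are conjugate if and only if they have the same lifting obstruction and induce conjugate actions on $KT_u$.
\end{introcor}

We next ask which modules occur.
For $G$-kernels on Kirchberg algebras this is answered by \cite[Theorem B]{GS26}.
For stably finite algebras, Rokhlin $G$-actions with prescribed invariant were constructed in \cite{BS17} and \cite[Corollary 9.14]{CGSTW} when the algebra absorbs $M_{|G|^\infty}$.
We give an answer for all classifiable algebras and all $\cC$.
A module structure on K-theory and traces is called a \emph{Rokhlin module} if the identity can be written asymptotically as $\sum_X X\theta\bar X$, where $X$ runs over the simple objects and $\theta$ is positive and respects the pairing (Definition \ref{def:Rmodule}).
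The following is Theorem \ref{thm:range}.

\begin{introthm}\label{intro:range}
Let $A$ be a classifiable C$^*$-algebra.
A positive $R$-module structure on the K-theory and traces of $A$ is induced by a Rokhlin action of $\cC$ on $A$ if and only if it is a Rokhlin module.
\end{introthm}

Thus the set of cocycle conjugacy classes of Rokhlin actions on $A$ depends only on the fusion rules of $\cC$.
For groups the condition often reduces to Izumi's; see Corollary \ref{cor:grouprange} for a more general statement.

\begin{introcor}\label{intro:rr0}
Let $A$ be a classifiable C$^*$-algebra of real rank zero, $G$ a finite group and $[\omega]\in H^3(G,\bT)$.
An action of $G$ on $KT_u(A)$ is induced by a Rokhlin $G$-kernel with lifting obstruction $[\omega]$ if and only if $K_0(A)$ and $K_1(A)$ are completely cohomologically trivial.
\end{introcor}

Outer actions of finite groups on Kirchberg algebras are classified by equivariant KK-theory \cite{GaSz24}.
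Gardella \cite{Gar26} has just classified strongly outer actions of a large class of groups on stably finite classifiable algebras, in terms of a $KK^G$-equivalence and a compatible map on traces.
These theorems do not need the Rokhlin property, but they use a finer invariant and concern genuine group actions.
For tensor categories, inductive limit actions on AF-algebras are classified in \cite{CHJ24}, and classification results on Kirchberg algebras have been announced by Gir\'on Pacheco, Kitamura and Neagu (see \cite{GN23}, and also \cite{GKN26}).
The Rokhlin property has been studied for finite-dimensional Hopf algebras \cite{KT} and for compact quantum groups \cite{BSV17}.
We understand that it has also been considered for fusion categories in unpublished work of Arano.
We have not been able to compare with that work, and we claim no priority for the notion.

Our arguments rest on the transfer $f\mapsto\sum_X Xf\bar X$, familiar from Higman's criterion for relative projectivity \cite{Hi54}.
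We first apply it to functors, using the canonical half-braiding of \cite{LR95,Iz00,NY16}.
The Rokhlin property then says that the inclusion of $A$ into $A_\infty$ is a transfer.
This gives short proofs of existence and uniqueness theorems on the pattern of \cite{GaSa16,GS26}, and hence a classification by $\uK T_u$.
To pass from $\uK T_u$ to $KT_u$, we express the failure of equivariance of an extension as a derivation of $R$, and show that this derivation is inner.
This replaces the equivariant K\"unneth splittings of \cite{Iz04II,GS26} and treats algebraic $K_1$ at the same time.
For Theorem \ref{intro:range} we show that every Rokhlin module is an inductive limit of induced ones, in the spirit of the Effros--Handelman--Shen theorem \cite{EHS80}.
Stably projectionless algebras are not treated here.

The paper is organised as follows.
Section \ref{sec:prelim} collects background on actions and invariants.
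Section \ref{sec:transfer} introduces the transfer and the Rokhlin property.
Section \ref{sec:EU} contains the existence and uniqueness theorems, which yield classification by the total invariant in Section \ref{sec:class}.
We prove Theorem \ref{intro:main} and Corollary \ref{intro:kernels} in Section \ref{sec:K}, and the range results in Section \ref{sec:range}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
Apart from the stabilisations in Corollary \ref{cor:kernels}, all C$^*$-algebras are unital.
For a Banach space $L$ we put $L_\infty=\ell^\infty(\bN,L)/c_0(\bN,L)$, and for a discrete abelian group $M$ we put $M_\infty=\prod_\bN M/\bigoplus_\bN M$.
For $f\in\Aff T(A)$ we write $f\gg0$ if $f(\tau)>0$ for all $\tau\in T(A)$.
If $T(A)$ is empty, then $\Aff T(A)=0$ and this condition is vacuous.

Throughout, $\cC$ is a unitary fusion category; see \cite[Chapter 2]{NT13} for background.
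We write tensor products by juxtaposition, and use the same letter for an object and its identity morphism.
Let $I$ be a set of representatives of the simple objects, containing the unit $1$.
An object $X$ has conjugate $\bar X$ and dimension $d_X$.
In the fusion ring $R=\bZ[\cC]$, Frobenius reciprocity gives
\begin{equation}\label{eq:Frob}
\sum_{X\in I}yX\otimes\bar X=\sum_{X\in I}X\otimes\bar Xy\quad\text{in }R\otimes_\bZ R,\qquad y\in R.
\end{equation}
The \emph{transfer} of an additive map $f$ between left $R$-modules is
\[
\tr(f)=\sum_{X\in I}Xf\bar X .
\]
It is $R$-linear by \eqref{eq:Frob}, and $\tr(gfh)=g\tr(f)h$ whenever $g$ and $h$ are $R$-linear.
Finitely generated $R$-modules are finitely generated as abelian groups.
\end{notation}

\subsection{Actions and cocycle morphisms}

Our C$^*$-categories have finite direct sums and subobjects.
Functors are linear and $*$-preserving, and isomorphisms of functors are unitary.
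Let $\cP(A)$ be the category of finitely generated projective Hilbert $A$-modules.
Every object $m$ has a \emph{frame}, that is, finitely many morphisms $v_j:A\to m$ with $\sum_jv_jv_j^*=1$.
It follows that a functor $F$ on $\cP(A)$ is, up to isomorphism, the same as an object $F(A)$ with a unital $*$-homomorphism $A\to\End(F(A))$.
Likewise, a natural transformation is the same as an intertwiner of these homomorphisms, and it is unitary if the intertwiner is.
In particular, functors $\cP(A)\to\cP(B)$ are given by possibly non-unital $*$-homomorphisms $A\to M_n(B)$, and we use the same letter for both.

We write $F\approx F'$ if two functors $\cP(A)\to\cP(B)$ become isomorphic after composition with $\cP(B)\to\cP(B_\infty)$.
For unital $*$-homomorphisms $A\to B$ with $A$ separable, this is approximate unitary equivalence $\au$.

\begin{definition}
An \emph{action} $\alpha$ of $\cC$ on $A$ is a structure of a left $\cC$-module C$^*$-category on $\cP(A)$.
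We write $\alpha_U=U\rhd-$ for $U\in\cC$.
\end{definition}

Dualisable correspondences over a unital algebra are finitely generated projective \cite{KPW04}, so this is equivalent to the definition by correspondences used in \cite{CHJ24,GN23}.
As usual we suppress associativity and unit constraints.
A \emph{module functor} is a functor $F$ with natural unitaries $c_{Y,m}:F(Y\rhd m)\to Y\rhd F(m)$ such that
\begin{equation}\label{eq:modfun}
c_{1,m}=1,\qquad c_{YY',m}=(Y\rhd c_{Y',m})\,c_{Y,Y'\rhd m}.
\end{equation}
A \emph{module transformation} is a natural transformation that commutes with these unitaries.
Given an action on $A$, put $A(U,V)=\Hom(U\rhd A,V\rhd A)$, so that $A(1,1)=A$.
The action is recovered from these spaces, together with composition, adjoints, the maps $Y\rhd-:A(U,V)\to A(YU,YV)$, and the maps $\cC(U,V)\to A(U,V)$.

\begin{definition}[cf.\ {\cite[Lemma 3.8]{CHJ24}, \cite[Definition A]{GN23}}]
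A (unital) \emph{cocycle morphism} $\phi:(A,\alpha)\to(B,\beta)$ is a family of linear maps $A(U,V)\to B(U,V)$ preserving these four operations.
Equivalently, it is a module functor $F:\cP(A)\to\cP(B)$ together with an identification $F(A)=B$.
We write $\phi_1:A\to B$ for the underlying $*$-homomorphism.
An invertible cocycle morphism is a \emph{cocycle conjugacy}.
\end{definition}

Cocycle morphisms are contractive.
By Frobenius reciprocity and semisimplicity, the spaces $A(1,X)$ for $X\in I$ generate all the $A(U,V)$ under the four operations.
A unitary $u\in B$ defines a cocycle conjugacy by
\[
\Ad(u)(\xi)=(V\rhd u)\,\xi\,(U\rhd u^*),\qquad\xi\in B(U,V).
\]
Two cocycle morphisms $\phi,\psi$ are isomorphic as module functors precisely when $\psi=\Ad(u)\phi$ for some $u$.
We write $\phi\au^\cC\psi$ if $\Ad(u_n)\phi\to\psi$ pointwise for a sequence of unitaries $u_n$.
Inductive limits along cocycle morphisms, and the induced action on $B_\infty$, are obtained by applying the corresponding construction to each of the spaces $B(U,V)$.

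\begin{theorem}[{\cite[Theorem D]{GN23}}]\label{thm:intertwining}
Let $\phi:(A,\alpha)\to(B,\beta)$ and $\psi:(B,\beta)\to(A,\alpha)$ be cocycle morphisms between actions on separable C$^*$-algebras.
If $\psi\phi\au^\cC\id_A$ and $\phi\psi\au^\cC\id_B$, then there is a cocycle conjugacy $\Phi$ with $\phi\au^\cC\Phi$.
\end{theorem}

\begin{remark}\label{rem:kernels}
Let $G$ be a finite group, $A$ a simple C$^*$-algebra and $G\to\Out(A)$ a $G$-kernel.
For any normalised cocycle $\omega$ representing its lifting obstruction, the kernel lifts to an $\omega$-anomalous action $(\alpha,\mathfrak u)$.
This gives an action of $\Hilb(G,\omega)$, whose fusion ring is $\bZ[G]$; see \cite[Section 5.2]{EG23}.
The functor $g\rhd-$ is the one given by $\alpha_g$, and the unitaries $\mathfrak u_{g,h}$ provide the constraints.
Conversely, an action of $\Hilb(G,\omega)$ with $g\rhd A\cong A$ for all $g$ comes from an $\omega$-anomalous action.
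A cocycle conjugacy $\phi$ satisfies $\phi_1\alpha_g\cong\beta_g\phi_1$, so $\phi_1$ conjugates the associated $G$-kernels.
\end{remark}

\subsection{The invariants and the classification of morphisms}

Let $KT(A)$ consist of $K_0(A)$, $K_1(A)$, $\Aff T(A)$ and the pairing $\rho:K_0(A)\to\Aff T(A)$.
A \emph{morphism} $\gamma=(\gamma_0,\gamma_1,\gamma_T):KT(A)\to KT(B)$ consists of two additive maps and a bounded linear map with $\rho\gamma_0=\gamma_T\rho$.
We call it \emph{positive} if $\gamma_T$ is positive.
A \emph{$KT_u$-morphism} is a positive morphism with $\gamma_0[1_A]=[1_B]$.

The total invariant $\uK T(A)$ of \cite[Sections 2 and 3]{CGSTW} contains in addition the total K-theory $\uK(A)$ with its Bockstein operations.
Among these are the maps in the exact sequence
\[
K_0(A)\xrightarrow{\ \mu_n\ }K_0(A;\bZ_n)\xrightarrow{\ \nu_n\ }K_1(A)\xrightarrow{\ n\ }K_1(A)
\]
and the coefficient maps $\kappa_{nm,n}:K_0(A;\bZ_n)\to K_0(A;\bZ_{nm})$.
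It also contains the Hausdorffised unitary algebraic $K_1$-group, with Thomsen's exact sequence
\begin{equation}\label{eq:Thomsen}
0\to\overline{\rho(K_0(A))}\to\Aff T(A)\xrightarrow{\ \Thom\ }\Kalg(A)\xrightarrow{\ q\ }K_1(A)\to0,
\end{equation}
and natural maps $\zeta_n:K_0(A;\bZ_n)\to\Kalg(A)$ satisfying
\begin{equation}\label{eq:zeta}
\zeta_n\mu_n=\Thom\circ\tfrac1n\rho,\qquad q\zeta_n=\nu_n,\qquad\zeta_{nm}\kappa_{nm,n}=\zeta_n .
\end{equation}
A morphism $\uK T(A)\to\uK T(B)$ is a morphism $KT(A)\to KT(B)$ together with additive maps on the remaining groups, commuting with all the structure maps.

We need functoriality for non-unital maps; compare \cite{GM26}.
Any $*$-homomorphism $\varphi:A\to B$ induces maps on all these groups, where a unitary $u$ is sent to $\varphi(u)+1-\varphi(1)$.
They commute with the structure maps.
Indeed, by \eqref{eq:Thomsen} the two coordinate projections identify $\uK T(A\oplus\bC)$ with $\uK T(A)\oplus\uK T(\bC)$, and $\varphi$ is the inclusion $A\to A\oplus\bC$ followed by a unital map.
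Again by \eqref{eq:Thomsen}, the inclusion of a full corner induces an isomorphism.
Hence a functor $F:\cP(A)\to\cP(B)$ induces a positive morphism $\uK T(F)$.
It depends only on the isomorphism class of $F$, and the assignment respects composition and direct sums.
An action of $\cC$ on $A$ therefore makes $\uK T(A)$ and $KT(A)$ into $R$-modules, and cocycle morphisms induce $R$-linear maps.

\begin{theorem}[{\cite[Theorem B, Corollary C, Theorem 3.9]{CGSTW}}]\label{thm:CGSTW}
Let $A$ and $B$ be classifiable.
\begin{enumerate}[leftmargin=*,label=\textup{(\arabic*)}]
\item Every $KT_u$-morphism $\gamma$ from $A$ to $B$ extends to a morphism $\uK T(A)\to\uK T(B)$.
Every such extension is induced by a unital $*$-homomorphism, which can be chosen to be an isomorphism if $\gamma$ is a $KT_u$-isomorphism.
\item Unital $*$-homomorphisms $A\to B$ that agree on $\uK T$ are approximately unitarily equivalent.
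\end{enumerate}
\end{theorem}

If $B$ is classifiable, then the isomorphism classes of non-zero objects $m\in\cP(B)$ correspond bijectively to the elements $x\in K_0(B)$ with $\rho(x)\gg0$ \cite{Cu81,Ro04}.
Each algebra $\End(m)$ is again classifiable.
Applying Theorem \ref{thm:CGSTW} with codomain $\End(m)$ gives the following.

\begin{corollary}\label{cor:functors}
Let $A$ and $B$ be classifiable.
Every positive morphism $\gamma:KT(A)\to KT(B)$ with $\gamma_T(1)\gg0$ is induced by a non-zero functor $\cP(A)\to\cP(B)$.
If $F,F'$ are non-zero functors with $\uK T(F)=\uK T(F')$, then $F\approx F'$.
\end{corollary}

Finally we recall the range of $KT_u$; see \cite{El96} and \cite[Section 2]{CGSTW}.
Let $M_0,M_1$ be countable abelian groups, $u\in M_0$, $T$ a possibly empty metrisable Choquet simplex, and $M_0\to\Aff T$ an additive map sending $u$ to $1$.
Then these data are isomorphic to $KT_u(B)$ for some classifiable $B$.

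\section{The transfer and the Rokhlin property}\label{sec:transfer}

For $X\in I$ fix a standard solution $r_X:1\to X\bar X$, $\bar r_X:1\to\bar XX$ of the conjugate equations, so that $r_X^*r_X=\bar r_X^*\bar r_X=d_X$.
Put $e_X=d_X^{1/2}r_X$.
For $X,Z\in I$, $Y\in\cC$ and $t:X\to YZ$, there is a unique $t^\flat:\bar XY\to\bar Z$ with
\begin{equation}\label{eq:flat}
(Xt^\flat)\circ(e_XY)=(t^*\bar Z)\circ(Ye_Z),
\end{equation}
and $t\mapsto t^\flat$ is an antilinear bijection.
Frobenius reciprocity with respect to standard solutions preserves the inner product given by the categorical trace.
Computing this inner product on both sides of \eqref{eq:flat} gives the equality of scalars $d_Xd_Z\,t^\flat\circ s^{\flat*}=d_Zd_X\,t^*\circ s$.
Let $O(X,YZ)$ be an orthonormal basis of isometries $X\to YZ$.
Then the morphisms $t^{\flat*}$ for $t\in O(X,YZ)$ form an orthonormal basis of isometries $\bar Z\to\bar XY$.
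Hence
\begin{equation}\label{eq:complete}
\sum_{X\in I}\sum_{t\in O(X,YZ)}t\circ t^*=1_{YZ},\qquad
\sum_{Z\in I}\sum_{t\in O(X,YZ)}t^{\flat*}\circ t^\flat=1_{\bar XY}.
\end{equation}

\begin{definition}
Let $P:\cN\to\cM$ be any functor between $\cC$-module C$^*$-categories.
Its \emph{transfer} is the functor
\[
\Tr(P)(m)=\bigoplus_{X\in I}X\rhd P(\bar X\rhd m),
\]
equipped with the morphisms $c_{Y,m}:\Tr(P)(Y\rhd m)\to Y\rhd\Tr(P)(m)$ whose $(Z,X)$-entry is
$\sum_{t\in O(X,YZ)}t\rhd P(t^\flat\rhd m)$.
\end{definition}

This is the formula for the canonical half-braiding in \cite{Iz00,NY16}.
We verify the properties that we need.

\begin{lemma}\label{lem:transfer}
The transfer $\Tr(P)$ is a module functor, and the following hold.
\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item A natural transformation $v:P\to P'$ induces a module transformation $\Tr(v)_m=\bigoplus_XX\rhd v_{\bar X\rhd m}$, which is unitary if $v$ is.\label{tr:nat}
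\item If $F$ is a module functor into $\cN$, then $\Tr(PF)\cong\Tr(P)F$ as module functors.\label{tr:comp}
\item The columns $(e_X\rhd m)_{X\in I}$ define a module transformation $e:\id_\cN\to\Tr(\id_\cN)$.\label{tr:unit}
\end{enumerate}
\end{lemma}
\begin{proof}
The entries of $c_{Y,m}$ do not depend on the bases, since $t\mapsto t^\flat$ is antilinear.
They are natural in $m$.
They are natural in $Y$ because \eqref{eq:flat} gives $((fZ)\circ t)^\flat=t^\flat\circ(\bar Xf^*)$ for $f:Y\to Y'$.
By orthonormality of the $t$, the $(X',X)$-entry of $c_{Y,m}^*c_{Y,m}$ is
\[
\delta_{X',X}\sum_{Z,t}X\rhd P\big((t^{\flat*}\circ t^\flat)\rhd m\big).
\]
By orthonormality of the $t^{\flat*}$, the $(Z,Z')$-entry of $c_{Y,m}c_{Y,m}^*$ is
\[
\delta_{Z,Z'}\sum_{X,t}(t\circ t^*)\rhd P(\bar Z\rhd m).
\]
So $c_{Y,m}$ is unitary by \eqref{eq:complete}.
Fix $X,W\in I$.
As $Z\in I$, $t\in O(X,YZ)$ and $s\in O(Z,Y'W)$ vary, the morphisms $(Ys)\circ t$ form an orthonormal basis of isometries $X\to YY'W$.
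Two applications of \eqref{eq:flat} give $((Ys)\circ t)^\flat=s^\flat\circ(t^\flat Y')$, and \eqref{eq:modfun} follows.

Part \ref{tr:nat} holds because $v$ is natural with respect to the morphisms $t^\flat\rhd m$.
For \ref{tr:comp}, apply $X\rhd P(-)$ to the structure unitaries $F(\bar X\rhd m)\to\bar X\rhd F(m)$ and take the direct sum.
This is a module transformation, since by naturality and \eqref{eq:modfun} the structure unitaries of $F$ intertwine $F(t^\flat\rhd m)$ with $t^\flat\rhd F(m)$.
For \ref{tr:unit}, the $Z$-entry of $c_{Y,m}e_{Y\rhd m}$ is obtained by letting
\[
\sum_{X,t}(t\bar Z)\circ(Xt^\flat)\circ(e_XY)=\sum_{X,t}\big((t\circ t^*)\bar Z\big)\circ(Ye_Z)=Ye_Z
\]
act on $m$.
This is the $Z$-entry of $Y\rhd e_m$.
\end{proof}

A projection $p\in A_\infty\cap A'$ is the same as a natural projection of the functor $\cP(A)\to\cP(A_\infty)$.
Its component at $m$ is $p_m=\sum_jv_jpv_j^*$, for any frame $(v_j)$ of $m$.

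\begin{definition}\label{def:Rokhlin}
An action of $\cC$ on a separable C$^*$-algebra $A$ has the \emph{Rokhlin property} if there is a projection $p\in A_\infty\cap A'$ such that the elements
\[
w_X=(X\rhd p_{\bar X\rhd A})(e_X\rhd A)\in A_\infty(1,X\bar X)
\]
satisfy
\begin{equation}\label{eq:Rokhlin}
\sum_{X\in I}w_X^*w_X=1,\qquad w_Xw_Y^*=\delta_{X,Y}\,X\rhd p_{\bar X\rhd A}\quad(X,Y\in I).
\end{equation}
We call $p$ a \emph{Rokhlin projection}.
\end{definition}

\begin{remark}\label{rem:Rokhlin}
For an anomalous action of a finite group, $e_g\rhd A$ is a unitary in $A$, so it commutes with every $\alpha_h(p)$.
Then \eqref{eq:Rokhlin} says that the projections $\alpha_g(p)$ are mutually orthogonal with sum $1$.
This is the Rokhlin property of \cite{Iz04I,GS26}.

In general, \eqref{eq:Rokhlin} is a system of identities between natural transformations, evaluated at the object $A$.
We may equally evaluate at all objects, or at any generating family of objects.
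Thus the Rokhlin property depends only on the module category $\cP(A)$.
\end{remark}

Let $\cC$ act on $B$.
For an intermediate C$^*$-algebra $B\subseteq D\subseteq B_\infty$, let $D(U,V)$ be the set of $\xi\in B_\infty(U,V)$ whose coefficients $v^*\xi v'$, for $v\in B(1,V)$ and $v'\in B(1,U)$, lie in $D$.
We call $D$ \emph{invariant} if $X\rhd d\in D(X,X)$ for all $X\in I$ and $d\in D$.
In that case the spaces $D(U,V)$ define an action on $D$, and the inclusion is a cocycle morphism.
We use the Rokhlin property in the following form.

\begin{lemma}\label{lem:P}
Let $\beta$ be a Rokhlin action on a separable C$^*$-algebra $B$.
Every separable subset of $B_\infty$ lies in a separable invariant subalgebra $D$.
For every such $D$ there is a functor $P:\cP(D)\to\cP(B_\infty)$ such that the inclusion $J:\cP(D)\to\cP(B_\infty)$ is isomorphic to $\Tr(P)$ as a module functor.
\end{lemma}
\begin{proof}
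For the first claim, adjoin $B$ and the coefficients of the elements $X\rhd d$, and repeat this countably many times.
Now let $p$ be a Rokhlin projection.
The relations \eqref{eq:Rokhlin} involve only $p$ and constant sequences, so they persist when we pass to a subsequence.
We may therefore assume that $p$ commutes with $D$.
Then $p$ is a natural projection of $J$.
Let $P$ be its range.
By Lemma \ref{lem:transfer}, the composition
\[
J\xrightarrow{\ e\ }\Tr(\id)J\cong\Tr(J)\xrightarrow{\ \Tr(p)\ }\Tr(P)
\]
is a module transformation.
Its component at $D$ is the column $(w_X)_{X\in I}$, which is unitary by \eqref{eq:Rokhlin}.
\end{proof}

For a C$^*$-algebra $B$, the \emph{induced module category} $\cC\boxtimes\cP(B)$ carries the action $U\rhd(V\boxtimes m)=UV\boxtimes m$.
As a C$^*$-category it is the direct sum of the copies $X\boxtimes\cP(B)$ of $\cP(B)$, for $X\in I$.

\begin{lemma}\label{lem:induced}
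Let $D=\varinjlim D_n$ be a sequential inductive limit of actions on separable C$^*$-algebras along cocycle morphisms.
If each $\cP(D_n)$ is equivalent to an induced module category, then the action on $D$ has the Rokhlin property.
\end{lemma}
\begin{proof}
On $\cC\boxtimes\cP(B)$ consider the natural projection of the identity functor onto the summand $1\boxtimes\cP(B)$.
For $X,Y\in I$, its component at $\bar XY\boxtimes m$ is $\delta_{X,Y}d_Y^{-1}(\bar r_Y\circ\bar r_Y^*)\boxtimes m$.
Form the morphisms $w_X$ at the object $Y\boxtimes m$.
They vanish for $X\ne Y$, and the conjugate equations give $w_Y=d_Y^{-1/2}(Y\bar r_Y)\boxtimes m$.
So \eqref{eq:Rokhlin} holds at these objects, and hence at all objects.

We thus obtain central projections $p_n\in D_n$ satisfying \eqref{eq:Rokhlin} exactly.
Their images define a projection $p\in D_\infty\cap D'$.
Computing $p_{\bar X\rhd D}$ with a frame that comes from $D_1$, we see that \eqref{eq:Rokhlin} holds for $p$ in each entry of the sequence.
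\end{proof}

\section{Existence and Uniqueness}\label{sec:EU}

In this section $\alpha$ and $\beta$ are actions of $\cC$ on separable C$^*$-algebras $A$ and $B$, and $\beta$ has the Rokhlin property.
For anomalous group actions, results of the following kind are proved in \cite[Section 3]{GS26}.

\begin{proposition}\label{prop:uniqueness}
Let $\phi,\psi:A\to B_\infty$ be cocycle morphisms such that $\phi_1$ and $\psi_1$ are unitarily equivalent.
Then $\psi=\Ad(u)\phi$ for a unitary $u\in B_\infty$.
In particular, cocycle morphisms $\phi,\psi:A\to B$ with $\phi_1\au\psi_1$ satisfy $\phi\au^\cC\psi$.
\end{proposition}
\begin{proof}
Choose $D$ and $P$ as in Lemma \ref{lem:P}, where $D$ contains a unitary conjugating $\phi_1$ to $\psi_1$, as well as the coefficients of $\phi(A(1,X))$ and $\psi(A(1,X))$ for $X\in I$.
Then $\phi$ and $\psi$ are module functors $\cP(A)\to\cP(D)$ which are isomorphic as functors.
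Lemma \ref{lem:transfer} gives isomorphisms of module functors
\[
J\phi\cong\Tr(P)\phi\cong\Tr(P\phi)\cong\Tr(P\psi)\cong\Tr(P)\psi\cong J\psi .
\]
This is the first claim.
The second follows by lifting $u$ to a sequence of unitaries.
\end{proof}

\begin{theorem}\label{thm:existence}
Let $\varphi:A\to B$ be a unital $*$-homomorphism with $\varphi\alpha_X\approx\beta_X\varphi$ for all $X\in I$.
Then there is a cocycle morphism $\phi:(A,\alpha)\to(B,\beta)$ with $\phi_1\au\varphi$.
\end{theorem}
\begin{proof}
Choose $D$ and $P$ as in Lemma \ref{lem:P}, where $D$ contains the coefficients of the finitely many unitaries that witness the hypothesis.
Regarding $\varphi$ as a functor into $\cP(D)$, we then have $\varphi\alpha_{\bar X}\cong\beta_{\bar X}\varphi$ for all $X\in I$.
Hence, as functors,
\[
\Tr(P\varphi)=\bigoplus_X\beta_XP\varphi\alpha_{\bar X}\cong\bigoplus_X\beta_XP\beta_{\bar X}\varphi=\Tr(P)\varphi\cong J\varphi .
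\]
The left-hand side is a module functor.
So there is a cocycle morphism $\Phi:A\to B_\infty$ with $\Phi_1=\varphi$.

We finish with Gabe's reparametrisation argument \cite{Ga20}; see also \cite{GN23}.
Every map $\lambda:\bN\to\bN$ tending to infinity induces a cocycle morphism $\lambda^*:B_\infty\to B_\infty$ that fixes $B$.
By Proposition \ref{prop:uniqueness}, all the morphisms $\lambda^*\Phi$ are unitarily equivalent.
Let $(\xi_i)$ be a dense sequence in $\bigsqcup_{X\in I}A(1,X)$, and let $(\eta_{i,n})_n$ represent $\Phi(\xi_i)$.
For every $k$ there is $n_k$ such that, for all $n,n'\ge n_k$, some unitary $u\in B$ satisfies
\[
\|\Ad(u)(\eta_{i,n'})-\eta_{i,n}\|<2^{-k},\qquad i\le k.
\]
Otherwise a sequence of counterexamples $(n,n')$ would give two inequivalent reparametrisations of $\Phi$.
Take $(n_k)$ strictly increasing, let $u_k$ be such a unitary for the pair $(n_k,n_{k+1})$, and put $v_k=u_1\cdots u_{k-1}$.
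Then $\Ad(v_k)(\eta_{i,n_k})$ converges for each $i$.
Put $v=(v_k)_k$ and $\lambda(k)=n_k$.
The cocycle morphism $\phi=\Ad(v)\lambda^*\Phi$ maps each $A(1,X)$ into $B(1,X)$, so it is a cocycle morphism into $B$.
Finally, $\phi_1=\lim_k\Ad(v_k)\varphi$.
\end{proof}

\section{Classification}\label{sec:class}

We can now extend \cite[Theorem 3.5]{Iz04I} and the unital case of \cite[Theorem 4.1]{GS26} to fusion categories.

\begin{theorem}\label{thm:abstract}
Let $\alpha$ and $\beta$ be Rokhlin actions of $\cC$ on separable C$^*$-algebras $A$ and $B$.
Let $\varphi:A\to B$ be an isomorphism with $\varphi\alpha_X\approx\beta_X\varphi$ for all $X\in I$.
Then there is a cocycle conjugacy $\Phi:(A,\alpha)\to(B,\beta)$ with $\Phi_1\au\varphi$.
\end{theorem}
\begin{proof}
Theorem \ref{thm:existence} gives cocycle morphisms $\phi$ and $\psi$ with $\phi_1\au\varphi$ and $\psi_1\au\varphi^{-1}$.
By Proposition \ref{prop:uniqueness} we have $\psi\phi\au^\cC\id_A$ and $\phi\psi\au^\cC\id_B$.
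Now apply Theorem \ref{thm:intertwining}.
\end{proof}

\begin{corollary}\label{cor:total}
Let $\alpha$ and $\beta$ be Rokhlin actions of $\cC$ on classifiable C$^*$-algebras $A$ and $B$.
Every $R$-linear morphism $\uK T(A)\to\uK T(B)$ that extends a $KT_u$-isomorphism is induced by a cocycle conjugacy.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:CGSTW}, the morphism is induced by an isomorphism $\varphi$.
The functors $\varphi\alpha_X$ and $\beta_X\varphi$ agree on $\uK T$ by $R$-linearity, and they are non-zero because $\bar XX$ contains $1$.
So Corollary \ref{cor:functors} and Theorem \ref{thm:abstract} apply.
\end{proof}

\section{K-theoretic consequences of the Rokhlin property}\label{sec:K}

\subsection{Rokhlin modules}

\begin{definition}
An $R$-module $M$ is \emph{locally induced} if for every finitely generated submodule $N$ there is an additive map $\sigma:N\to M$ such that $\tr(\sigma)$ is the inclusion.
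\end{definition}

An additive map from a finitely generated abelian group to $M_\infty$ lifts to a sequence of additive maps into $M$.
Hence a countable module $M$ is locally induced if and only if the constant embedding $M\to M_\infty$ is a transfer.

\begin{lemma}\label{lem:CCT}
Let $G$ be a finite group.
A $\bZ[G]$-module $M$ is locally induced if and only if it is completely cohomologically trivial, that is, $nM$ is cohomologically trivial for every $n\ge1$.
\end{lemma}
\begin{proof}
Suppose that $M$ is locally induced.
A transfer $\tr(\sigma):N\to M$ factors through the induced module $R\otimes M$, via $x\mapsto\sum_gg\otimes\sigma(g^{-1}x)$.
Tate cohomology commutes with inductive limits, so $M$ is cohomologically trivial.
Since $\sigma(nN)\subseteq nM$, the same argument applies to $nM$.

Conversely, a completely cohomologically trivial module is an inductive limit of induced modules \cite[Theorem 3.15]{Iz04II}.
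A finitely generated submodule is finitely presented, so its inclusion factors through some $R\otimes M'$.
The identity of $R\otimes M'$ is the transfer of the projection onto $1\otimes M'$.
\end{proof}

A \emph{positive $R$-module structure} on $KT(A)$ is a unital ring homomorphism $R\to\End(KT(A))$ that sends each $X\in I$ to a positive morphism.

\begin{definition}\label{def:Rmodule}
A positive $R$-module structure on $KT(A)$ is a \emph{Rokhlin module} if there are additive maps $\theta_i:K_i(A)\to K_i(A)_\infty$ for $i=0,1$ and a linear map $\theta_T:\Aff T(A)\to(\Aff T(A))_\infty$ such that:
\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item $\tr(\theta_0)$, $\tr(\theta_1)$ and $\tr(\theta_T)$ are the constant embeddings;\label{R:tr}
\item $\theta_0$ and $\theta_T$ send positive elements to classes of sequences of positive elements;\label{R:pos}
\item if $(x_j)_j$ represents $\theta_0(x)$, then $(\rho(x_j))_j$ represents $\theta_T(\rho(x))$.\label{R:pair}
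\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:necessary}
A Rokhlin action of $\cC$ on a separable C$^*$-algebra $A$ makes $KT(A)$ a Rokhlin module.
In particular, $K_0(A)$ and $K_1(A)$ are locally induced.
\end{proposition}
\begin{proof}
Take $D=A$ in Lemma \ref{lem:P}.
Then $KT(P):KT(A)\to KT(A_\infty)$ is a positive morphism whose transfer is $KT(J)$.
Lifting projections and unitaries gives $R$-linear maps $K_i(A_\infty)\to K_i(A)_\infty$.
Suppose that $A$ has traces.
Every element of $\Aff T(A_\infty)$ is evaluation $\operatorname{ev}_a$ at a self-adjoint element $a=(a_j)_j$.
Considering limit traces shows that
\[
\min\operatorname{ev}_a\le\liminf_j\min\operatorname{ev}_{a_j}\le\limsup_j\max\operatorname{ev}_{a_j}\le\max\operatorname{ev}_a .
\]
So $\operatorname{ev}_a\mapsto(\operatorname{ev}_{a_j})_j$ is a well-defined, positive, $R$-linear map into $(\Aff T(A))_\infty$.
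It is compatible with the pairings.
Composing $KT(P)$ with these maps gives $\theta$.
\end{proof}

\subsection{Equivariant extension to the total invariant}

Let $E$ be an additive contravariant functor from abelian groups to $R$-modules.
For an additive map $f:N\to M$ and $a\in E(M)$ we write $af=E(f)(a)$.
If $M$ is an $R$-module, this makes $E(M)$ an $R$-bimodule.
Recall that a derivation into a bimodule is an additive map with $\delta(xy)=x\delta(y)+\delta(x)y$.
It is \emph{implemented} by $a$ if $\delta(y)=ay-ya$ for all $y\in R$.

\begin{lemma}\label{lem:derivation}
Let $M$ be a locally induced $R$-module which is the union of an increasing sequence of finitely generated submodules $M_n$.
Suppose that $E$ takes injections to surjections.
Then every derivation $\delta:R\to\varprojlim E(M_n)$ is implemented by an element of $\varprojlim E(M_n)$.
\end{lemma}
\begin{proof}
After passing to a subsequence, the inclusion $\iota_n:M_n\to M_{n+1}$ equals $\tr(\sigma_n)$ for an additive map $\sigma_n:M_n\to M_{n+1}$.
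Let $\delta_n:R\to E(M_n)$ be the components of $\delta$, and put
\[
a_n=\sum_{X\in I}\delta_{n+1}(X)\sigma_n\bar X\in E(M_n).
\]
By \eqref{eq:Frob}, for $y\in R$ we have
\[
a_ny=\sum_X\delta_{n+1}(yX)\sigma_n\bar X=ya_n+\delta_{n+1}(y)\tr(\sigma_n)=ya_n+\delta_n(y).
\]
Thus $a_n$ implements $\delta_n$.
It remains to make these elements compatible.

Let $z\in E(M_{n+1})$ be central, meaning that $yz=zy$ for all $y\in R$.
We claim that some central $z'\in E(M_{n+2})$ has the same restriction to $M_n$.
Choose $\tilde z\in E(M_{n+2})$ with $\tilde z\iota_{n+1}\iota_n=z\sigma_n$, and put $z'=\sum_XX\tilde z\bar X$.
This is central by \eqref{eq:Frob}, and
\[
z'\iota_{n+1}\iota_n=\sum_XXz\sigma_n\bar X=z\tr(\sigma_n)=z\iota_n,
\]
as claimed.

For $n=1,2,\dots$ in turn, apply the claim to the central element $z=a_{n+1}-a_{n+2}\iota_{n+1}$ and replace $a_{n+2}$ by $a_{n+2}+z'$.
The new element still implements $\delta_{n+2}$, and now $a_{n+2}\iota_{n+1}\iota_n=a_{n+1}\iota_n$.
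So $(a_{n+1}\iota_n)_n$ belongs to $\varprojlim E(M_n)$ and implements $\delta$.
\end{proof}

\begin{theorem}\label{thm:extension}
Let $\cC$ act on separable C$^*$-algebras $A$ and $B$.
Suppose that $A$ satisfies the UCT and that $K_0(A)$ and $K_1(A)$ are locally induced.
Then every $R$-linear morphism $\gamma:KT(A)\to KT(B)$ extends to an $R$-linear morphism $\uK T(A)\to\uK T(B)$.
\end{theorem}
\begin{proof}
Write $K_i(A)$ as the union of an increasing sequence of finitely generated submodules $M_{i,n}$.

\emph{Step 1: total K-theory.}
By the UCT \cite{RS87}, $KK(A,B)$ maps onto the graded homomorphisms $K_*(A)\to K_*(B)$ with kernel $\bigoplus_i\Ext(K_i(A),K_{1-i}(B))$.
By \cite{DL96}, it maps onto the group $\Hom_\Lambda(\uK(A),\uK(B))$ of maps commuting with the Bockstein operations, and the kernel is the subgroup $\Pext$ of pure extensions.
Both statements are natural in $A$ and $B$.
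Moreover, restriction identifies $\Ext(K_i(A),-)/\Pext(K_i(A),-)$ with $\varprojlim_n\Ext(M_{i,n},-)$; see \cite{Sch03}.
We obtain an exact sequence of $R$-bimodules
\[
0\to\cE\to\Hom_\Lambda(\uK(A),\uK(B))\to\bigoplus_{i=0,1}\Hom(K_i(A),K_i(B))\to0,
\]
where $\cE=\bigoplus_i\varprojlim_n\Ext(M_{i,n},K_{1-i}(B))$.
Let $g$ be any lift of $(\gamma_0,\gamma_1)$.
Since $\gamma$ is $R$-linear, $y\mapsto yg-gy$ is a derivation into $\cE$.
The functors $\Ext(-,K_{1-i}(B))$ take injections of abelian groups to surjections.
So Lemma \ref{lem:derivation} gives $a\in\cE$ with $yg-gy=ay-ya$ for all $y$.
Then $\underline\gamma=g+a$ is an $R$-linear lift.

\emph{Step 2: a compatible map on $\Kalg$.}
This step is non-equivariant; compare \cite[Theorem 3.9]{CGSTW}.
Let $\Delta_A\subseteq\Kalg(A)$ be the image of $\Thom$, and define $\Delta_B$ likewise.
These groups are divisible.
By \eqref{eq:Thomsen}, $\gamma_T$ induces a map $h_0:\Delta_A\to\Delta_B$.
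By \eqref{eq:zeta}, the group $H_n=\Delta_A+\im\zeta_n$ is the preimage under $q$ of the $n$-torsion of $K_1(A)$.
Define $h_n:H_n\to\Kalg(B)$ by
\[
h_n(d+\zeta_n(x))=h_0(d)+\zeta_n(\underline\gamma(x)).
\]
This is well defined.
Indeed, if $\zeta_n(x)\in\Delta_A$, then $\nu_n(x)=0$, so $x=\mu_n(x')$ for some $x'$, and
\[
\zeta_n(\underline\gamma(x))=\Thom\big(\tfrac1n\rho(\gamma_0(x'))\big)=h_0\big(\Thom(\tfrac1n\rho(x'))\big)=h_0(\zeta_n(x)).
\]
By the last identity in \eqref{eq:zeta}, $h_{nm}$ extends $h_n$.
We obtain a map $h_\infty$ on $H=\bigcup_nH_n=q^{-1}(\Tor K_1(A))$ with $qh_\infty=\gamma_1q$.
As $\Delta_B$ is divisible, the map $q$ for $B$ splits, so there is $h':\Kalg(A)\to\Kalg(B)$ with $qh'=\gamma_1q$.
For the same reason, $h_\infty-h'|_H:H\to\Delta_B$ extends to $\Kalg(A)$.
Adding such an extension to $h'$ gives a map $h$ which extends $h_\infty$ and satisfies $qh=\gamma_1q$.
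Any map with these two properties commutes with $\Thom$, $q$ and all the $\zeta_n$.

\emph{Step 3: equivariance on $\Kalg$.}
The map $h_\infty$ is $R$-linear, because $\gamma_T$, $\underline\gamma$ and the structure maps are.
Hence for $y\in R$ the map $yh-hy$ vanishes on $H$.
It takes values in $\Delta_B$, because $\gamma_1$ is $R$-linear.
So $y\mapsto yh-hy$ is a derivation into
\[
\Hom\big(K_1(A)/\Tor K_1(A),\Delta_B\big)=\varprojlim_nE(M_{1,n}),
\]
where $E(M)=\Hom(M/\Tor M,\Delta_B)$.
An injection of abelian groups induces an injection of their torsion-free quotients, and $\Delta_B$ is divisible.
Thus $E$ takes injections to surjections.
By Lemma \ref{lem:derivation} the derivation is implemented by some $a$, which we regard as a map $\Kalg(A)\to\Delta_B$ vanishing on $H$.
Then $h+a$ is $R$-linear and has the two properties in Step 2.
Hence $(\underline\gamma,h+a,\gamma_T)$ is the required extension.
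\end{proof}

\begin{theorem}\label{thm:main}
Let $\alpha$ and $\beta$ be Rokhlin actions of $\cC$ on classifiable C$^*$-algebras $A$ and $B$.
An isomorphism $KT_u(A)\to KT_u(B)$ is induced by a cocycle conjugacy $(A,\alpha)\to(B,\beta)$ if and only if it is $R$-linear.
\end{theorem}
\begin{proof}
Cocycle morphisms induce $R$-linear maps.
Conversely, by Proposition \ref{prop:necessary} and Theorem \ref{thm:extension}, an $R$-linear isomorphism extends to an $R$-linear morphism of the total invariants.
Now apply Corollary \ref{cor:total}.
\end{proof}

\begin{corollary}\label{cor:kernels}
Let $G$ be a finite group and let $A$ and $B$ be classifiable.
Two Rokhlin $G$-kernels $\alpha$ on $A$ and $\beta$ on $B$ are conjugate if and only if $\ob(\alpha)=\ob(\beta)$ and there is an equivariant isomorphism $KT_u(A)\to KT_u(B)$.
The same holds for Rokhlin $G$-kernels on $A\otimes\bK$ and $B\otimes\bK$, with an equivariant order isomorphism $KT(A)\to KT(B)$ that need not preserve the units.
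\end{corollary}
\begin{proof}
The conditions are clearly necessary.
For the converse, lift both kernels to anomalous actions with the same cocycle $\omega$.
The unital case then follows from Theorem \ref{thm:main} and Remarks \ref{rem:kernels} and \ref{rem:Rokhlin}.

The projections in $A\otimes\bK$ form a category equivalent to $\cP(A)$, and Kirchberg's central sequence algebra of $A\otimes\bK$ is $A_\infty\cap A'$.
So in the stable case we again obtain Rokhlin actions of $\Hilb(G,\omega)$ on $A$ and $B$.
Let $\gamma$ be the given isomorphism, and choose a non-zero $m\in\cP(B)$ of class $\gamma_0[1_A]$.
Theorem \ref{thm:main}, applied to $A$ and $\End(m)$, gives an equivalence of module categories $\cP(A)\to\cP(B)$.
By \cite{BGR77}, equivalences $\cP(A)\to\cP(B)$ up to isomorphism correspond to isomorphisms $A\otimes\bK\to B\otimes\bK$ up to inner automorphisms, compatibly with composition.
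Hence the kernels are conjugate.
\end{proof}

\section{Rokhlin actions realising a given module}\label{sec:range}

In this section we prove the converse of Proposition \ref{prop:necessary} for classifiable algebras.
We use two facts about linear inequalities.
The first is Hoffman's bound \cite{Ho52}.
It says that for every real matrix $\mathsf M$ there is a constant $C$ such that, whenever $\mathsf Mx\ge b$ is solvable, any vector violating each inequality by at most $\varepsilon$ is within $C\varepsilon$ of a solution.
The second is an elementary relative of Lazar's selection theorem \cite{La68}.

\begin{lemma}\label{lem:selection}
Let $T$ be a Choquet simplex, $f_1,\dots,f_m\in\Aff T$, and $(c_{ij})$ a real $m\times k$ matrix.
Suppose that for every $\tau\in T$ the system $f_i(\tau)+\sum_jc_{ij}x_j>0$ has a solution $x\in\bR^k$.
Then there are $g_j\in\Aff T$ with $f_i+\sum_jc_{ij}g_j\gg0$ for all $i$.
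\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial.
After rescaling, each inequality involving $x_k$ reads $l_a<x_k$ or $x_k<u_b$, where $l_a$ and $u_b$ do not involve $x_k$.
Apply the induction hypothesis to the remaining inequalities together with all the $l_a<u_b$.
This gives functions with $u_b-l_a\ge2\delta$ for some $\delta>0$.
Riesz interpolation in $\Aff T$ gives $g_k$ with $l_a+\delta\le g_k\le u_b-\delta$ for all $a,b$.
If one of the two families is empty, a suitable constant will do.
\end{proof}

\begin{notation}
Fix a classifiable C$^*$-algebra $A$ and a Rokhlin module structure on $KT(A)$, with maps $\theta$ as in Definition \ref{def:Rmodule}.
Write $K_i=K_i(A)$ and $L=\Aff T(A)$.
If $A$ has traces, put
\[
\widetilde L=(K_0\otimes\bR)\oplus L,\qquad\pi:\widetilde L\to L,\quad\pi(x\otimes t,f)=t\rho(x)+f .
\]
The map $\pi$ is $R$-linear.
We regard $L$ as the second summand of $\widetilde L$, and write $\hat x=(x\otimes1,0)$ for $x\in K_0$ and $\mathbf 1=\widehat{[1_A]}$.
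We call $v\in\widetilde L$ \emph{strictly positive}, and write $v\gg0$, if $\pi(v)\gg0$.
Each $X\in I$ preserves strict positivity, since $\|\bar X1\|\,X1\ge X\bar X1\ge1$ in $L$.
If $A$ has no traces, all vector spaces below are taken to be zero, and the conditions on them are vacuous.

A \emph{block} $\mathsf Y=(M_0,M_1,\bR^k,\varrho)$ consists of finitely generated abelian groups $M_0,M_1$ and an additive map $\varrho:M_0\to\bR^k$.
The induced block $R\otimes\mathsf Y$ is the direct sum of the copies $X\otimes\mathsf Y$ for $X\in I$, with $R$ acting on the first factor.
We order $R\otimes\bR^k$ coordinatewise, and $y\gg0$ means that all coordinates of $y$ are greater than zero.
A \emph{stage} $(\mathsf Y,u,b)$ consists of a block, an element $u\in R\otimes M_0$ with $\varrho(u)\gg0$, and $R$-linear maps
\[
b_i:R\otimes M_i\to K_i,\qquad b_T:R\otimes\bR^k\to\widetilde L .
\]
We require that $b_0(u)=[1_A]$, that $b_T\varrho(x)=\widehat{b_0(x)}$ for all $x$, and that $b_T$ sends the standard basis vectors to strictly positive elements.
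We give $R\otimes\bR^k$ the norm of the order unit $\varrho(u)$, so that $\pi b_T$ is contractive.
\end{notation}

The next lemma plays the role of Shen's criterion in \cite{EHS80}.

\begin{lemma}\label{lem:factor}
Let $N_i\subseteq K_i$ be finitely generated submodules with $[1_A]\in N_0$, and let $W'\subseteq L$ be a finite-dimensional $R$-invariant subspace.
Put $W=(N_0\otimes\bR)\oplus W'$.
Let $S\subseteq W$ be a finite set of strictly positive elements, and let $\varepsilon>0$.
Then there are a stage $(\mathsf Y,u,b)$ and $R$-linear maps $a_i:N_i\to R\otimes M_i$ and $a_T:W\to R\otimes\bR^k$ such that:
\begin{enumerate}[leftmargin=*,label=\textup{(\alph*)}]
\item $a_0[1_A]=u$, and $a_T(\hat x)=\varrho a_0(x)$ for $x\in N_0$;
\item $b_ia_i$ is the inclusion $N_i\to K_i$ for $i=0,1$;
\item $a_T(s)\gg0$ and $\|\pi b_Ta_T(s)-\pi(s)\|<\varepsilon$ for $s\in S$.
\end{enumerate}
\end{lemma}
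\begin{proof}
Lift $\theta_i|_{N_i}$ to a sequence of additive maps $\theta_{i,j}:N_i\to K_i$.
For large $j$, the transfer $\tr(\theta_{i,j})$ is the inclusion.
If $A$ has no traces, fix such a $j$ and go to Step 4.
Otherwise, assume that $\mathbf 1\in S$ and put $S'=\bigcup_{X\in I}\bar XS$.
Lift $\theta_T|_{W'}$ to linear maps $\theta_{T,j}:W'\to L$, and let
\[
\vartheta_j=(\theta_{0,j}\otimes\id_\bR)\oplus\theta_{T,j}:W\to\widetilde L .
\]
By Definition \ref{def:Rmodule}\ref{R:pair}, the sequence $(\pi\vartheta_j(w))_j$ represents $\theta_T(\pi(w))$ for each $w\in W$.
Hence $\pi\tr(\vartheta_j)(w)\to\pi(w)$, and there are $\varepsilon_j\to0$ with $\pi\vartheta_j(s)\ge-\varepsilon_j$ for $s\in S'$.
The first two steps turn this into strict positivity without changing $\theta_{0,j}$.

\emph{Step 1.}
Let $\Gamma$ be the intersection of $N_0\otimes\bR$ with the cone generated by $S'$.
We claim that, for all large $j$, the map $\vartheta_j$ sends every non-zero element of $\Gamma$ to a strictly positive element.

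The cone $\Gamma$ is polyhedral, so it is generated by finitely many strictly positive elements.
Strict positivity is an open condition.
So each generator is a positive combination of elements $\hat x$ with $x\in N_0$ and $\rho(x)\gg0$, and it suffices to treat one such $x$.
Choose $n$ with $0\le\bar Xx\le nx$ in $K_0$ for all $X\in I$.
For large $j$ we have
\[
0\le\theta_{0,j}(\bar Xx)\le n\theta_{0,j}(x)\quad(X\in I),\qquad\sum_XX\theta_{0,j}(\bar Xx)=x\ne0 .
\]
Thus $\theta_{0,j}(x)$ is positive and non-zero.
As $A$ is simple, $\rho(\theta_{0,j}(x))\gg0$.

\emph{Step 2.}
Fix a basis $(w_l)$ of $W'$ and $\delta>0$.
We claim that, for all large $j$, there is a linear map $\eta':W'\to L$ with $\|\eta'(w_l)-\theta_{T,j}(w_l)\|<\delta$ for all $l$, such that
\[
\eta=(\theta_{0,j}\otimes\id_\bR)\oplus\eta'
\]
satisfies $\eta(s)\gg0$ for all $s\in S'$.

These are finitely many strict linear inequalities for the unknowns $\eta'(w_l)$.
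By Lemma \ref{lem:selection} it suffices to solve them at each $\tau\in T(A)$.
Put $\ell(w)=\pi\vartheta_j(w)(\tau)$.
We need a functional on $W$ which agrees with $\ell$ on $N_0\otimes\bR$, is strictly positive on $S'$, and is within $\delta$ of $\ell$ at each $w_l$.

By Step 1, the subspace $\ker\ell\cap(N_0\otimes\bR)$ is disjoint from the convex hull of $S'$.
So some functional $\ell_1$ vanishes on this subspace and is strictly positive on $S'$.
Both $\ell$ and $\ell_1$ are strictly positive at $\mathbf 1$, so after rescaling $\ell_1$ agrees with $\ell$ on $N_0\otimes\bR$.
In particular, the inequalities $\ell_0(s)\ge0$ for $s\in S'$ are solvable among the extensions $\ell_0$ of $\ell|_{N_0\otimes\bR}$.
Their coefficient matrix in the unknowns $\ell_0(w_l)$ depends on neither $j$ nor $\tau$, and $\ell$ violates them by at most $\varepsilon_j$.
By Hoffman's bound there is a solution with $|\ell_0(w_l)-\ell(w_l)|\le C\varepsilon_j$, where $C$ is independent of $j$ and $\tau$.
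Once $C\varepsilon_j<\delta$, the functional $(1-t)\ell_0+t\ell_1$ is as required for small $t>0$.
This proves the claim.

Taking $\delta$ small and then $j$ large, we also have $\|\pi\tr(\eta)(s)-\pi(s)\|<\varepsilon$ for $s\in S$.
Fix such $j$ and $\eta$, and put $Q=\eta(W)$.

\emph{Step 3.}
We construct linear maps $\lambda:Q\to\bR^k$ and $\chi:\bR^k\to\widetilde L$ such that $\chi\lambda$ is the inclusion, $\lambda\eta(s)\gg0$ for $s\in S'$, and $\chi$ sends the standard basis vectors to strictly positive elements.

Choose finitely many strictly positive elements of $Q$ generating a cone whose interior in $Q$ contains $\eta(S')$.
Let $\lambda_1,\dots,\lambda_k\in Q^*$ be non-zero generators of the dual cone, and put $\lambda=(\lambda_1,\dots,\lambda_k)$.
Then $\lambda\eta(s)\gg0$ for $s\in S'$.
For each $\tau\in T(A)$, the functional $v\mapsto\pi(v)(\tau)$ lies in the interior of the dual cone.
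Hence the $\lambda_i$ span $Q^*$, so that $\lambda$ is injective, and this functional equals $\sum_it_i\lambda_i$ with all $t_i>0$.
Put $\chi=\lambda^{-1}$ on $\lambda(Q)$.
On a complement of $\lambda(Q)$ we seek values of $\chi$ in $L$ that give the required strict positivity.
At $\tau$, these inequalities are solved by the restriction of $y\mapsto\sum_it_iy_i$ to the complement.
So Lemma \ref{lem:selection} gives $\chi$.

\emph{Step 4.}
Let $M_i=\theta_{i,j}(N_i)\subseteq K_i$.
For $x\in M_0$ we have $\hat x\in Q$, and we put $\varrho(x)=\lambda(\hat x)$.
Define
\begin{align*}
a_i(x)&=\sum_{X\in I}X\otimes\theta_{i,j}(\bar Xx),&b_i(X\otimes x)&=Xx,\\
a_T(w)&=\sum_{X\in I}X\otimes\lambda\eta(\bar Xw),&b_T(X\otimes y)&=X\chi(y),
\end{align*}
and $u=a_0[1_A]$.
The maps $a_i$ and $a_T$ are $R$-linear by \eqref{eq:Frob}.
The identities involving $\varrho$ hold because $\eta(\hat x)=\widehat{\theta_{0,j}(x)}$ and $\chi\lambda$ is the inclusion.
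For $s\in S$ we have $a_T(s)\gg0$, since $\bar Xs\in S'$ for all $X$.
In particular $\varrho(u)\gg0$.
Finally, $b_ia_i=\tr(\theta_{i,j})$ and $b_Ta_T=\tr(\eta)$.
\end{proof}

\begin{proposition}\label{prop:limit}
There are stages $(\mathsf Y_n,u_n,b^{(n)})$ and $R$-linear maps $\phi^{(n)}:R\otimes\mathsf Y_n\to R\otimes\mathsf Y_{n+1}$ with the following properties.
Each $\phi^{(n)}$ commutes with the pairings and sends $u_n$ to $u_{n+1}$.
All matrix entries of $\phi_T^{(n)}$ are greater than zero.
The inductive limit, formed in abelian groups and in complete order unit spaces, is $R$-linearly isomorphic to $KT_u(A)$.
\end{proposition}
\begin{proof}
Enumerate $K_0$ and $K_1$, and let $(f_j)$ be dense in the open unit ball of $L$.
Lemma \ref{lem:factor} provides a first stage.
Suppose that the $n$-th stage is given.
Choose $N_i$ and $W$ as in the lemma, containing the images of $b^{(n)}$, the first $n$ elements of $K_i$, and $f_1,\dots,f_n$.
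Let $S$ contain the images under $b_T^{(n)}$ of the standard basis vectors, the elements $\mathbf 1\pm f_j$ for $j\le n$, and the elements
\[
\big(\|\pi b_T^{(n)}(y)\|+2^{-n}\big)\mathbf 1\pm b_T^{(n)}(y)
\]
for $y$ in a finite $2^{-n}$-net of the unit ball.
The lemma gives the next stage and maps $a$, and we put $\phi^{(n)}=ab^{(n)}$.
The first two assertions hold by construction.
In particular $\phi_T^{(n)}$ is contractive.
If $\varepsilon$ is small enough, then for all $y$ and all $j\le n$ we have
\begin{gather}
\|\pi b_T^{(n+1)}\phi_T^{(n)}(y)-\pi b_T^{(n)}(y)\|\le2^{-n}\|y\|,\label{eq:lim1}\\
\|\phi_T^{(n)}(y)\|\le\|\pi b_T^{(n)}(y)\|+3\cdot2^{-n}\|y\|,\label{eq:lim2}\\
\|a_T(f_j)\|\le1,\qquad\|\pi b_T^{(n+1)}a_T(f_j)-f_j\|\le2^{-n}.\label{eq:lim3}
\end{gather}

On the groups we have $b_i^{(n+1)}\phi_i^{(n)}=b_i^{(n)}$ and $\ker b_i^{(n)}\subseteq\ker\phi_i^{(n)}$, and the images of the $b_i^{(n)}$ exhaust $K_i$.
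So these maps identify the limit groups with $K_i$, and the limit of the $u_n$ with $[1_A]$.

For a vector $y$ at some stage, let $y_m$ be its image at stage $m$.
By \eqref{eq:lim1}, the limit $\lim_m\pi b_T^{(m)}(y_m)$ exists.
This defines a unital $R$-linear contraction from the limit order unit space to $L$, which commutes with the pairings.
It is isometric by \eqref{eq:lim2}, and it has dense range by \eqref{eq:lim1} and \eqref{eq:lim3}.
A unital surjective isometry of order unit spaces is an order isomorphism, so the proof is complete.
\end{proof}

\begin{theorem}\label{thm:range}
Let $A$ be classifiable.
A positive $R$-module structure on $KT(A)$ is induced by a Rokhlin action of $\cC$ on $A$ if and only if it is a Rokhlin module.
The action is then unique up to cocycle conjugacy.
\end{theorem}
\begin{proof}
Necessity is Proposition \ref{prop:necessary}, and uniqueness is Theorem \ref{thm:main}.
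Given a Rokhlin module, take the system from Proposition \ref{prop:limit}.
Choose classifiable algebras $B_n$ with $KT(B_n)\cong\mathsf Y_n$, using any component of $u_n$ as the class of the unit.
Write
\[
\phi^{(n)}(1\otimes y)=\sum_{X\in I}X\otimes\phi^{(n,X)}(y).
\]
Each $\phi^{(n,X)}:KT(B_n)\to KT(B_{n+1})$ is a positive morphism that sends the constant function $1$ to a strictly positive function.
By Corollary \ref{cor:functors} it is induced by a non-zero functor $F_{n,X}:\cP(B_n)\to\cP(B_{n+1})$.
Put $\cM_n=\cC\boxtimes\cP(B_n)$, and consider the module functors
\[
F_n:\cM_n\to\cM_{n+1},\qquad F_n(U\boxtimes m)=\bigoplus_{X\in I}UX\boxtimes F_{n,X}(m).
\]

Choose $m_1\in\cM_1$ of class $u_1$ with non-zero component in every summand $X\boxtimes\cP(B_1)$.
Put $m_{n+1}=F_n(m_n)$ and $D_n=\End(m_n)$.
For all $Z,Z'\in I$ there is $X\in I$ such that $ZX$ contains $Z'$.
Hence $F_n$ sends every non-zero object to an object all of whose components are non-zero.
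It follows that $\cP(D_n)\simeq\cM_n$, that $D_n$ is a direct sum of $|I|$ classifiable algebras, and that $F_n$ is a cocycle morphism $D_n\to D_{n+1}$ sending non-zero elements to full elements.
So $D=\varinjlim D_n$ is simple.
It is unital, separable and nuclear, satisfies the UCT, and is $\cZ$-stable \cite{TW07}.
The limit action on $D$ has the Rokhlin property by Lemma \ref{lem:induced}.

By construction, $KT_u(D_n)$ is the $R$-module $(R\otimes\mathsf Y_n,u_n)$, and $F_n$ induces $\phi^{(n)}$.
Continuity of K-theory and of $\Aff T$ gives an $R$-linear isomorphism $KT_u(D)\to KT_u(A)$.
By Theorem \ref{thm:CGSTW} it is induced by an isomorphism $D\to A$, along which we transport the action.
\end{proof}

In many cases only the K-groups need to be checked.

\begin{corollary}\label{cor:simple}
Let $A$ be classifiable, with a positive $R$-module structure on $KT(A)$.
Suppose that $\overline{\rho(K_0(A))}$ is a linear subspace of $\Aff T(A)$, and that $\sum_{X\in I}X\bar X$ acts on $\Aff T(A)$ as a scalar $c>0$.
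Then the module structure is induced by a Rokhlin action of $\cC$ if and only if $K_0(A)$ and $K_1(A)$ are locally induced.
\end{corollary}
\begin{proof}
Suppose that the K-groups are locally induced.
We verify Definition \ref{def:Rmodule}.
The map $\theta_1$ exists by assumption, and we let $\theta_T$ be $c^{-1}$ times the constant embedding.

Let $N\subseteq K_0(A)$ be a finitely generated submodule.
Choose a larger one $N'$ and an additive map $\sigma:N\to N'$ whose transfer is the inclusion.
Let $\iota:N'\to K_0(A)$ be the inclusion.
Since $c^{-1}\rho(N')\subseteq\overline{\rho(K_0(A))}$, there are additive maps $\chi_k:N'\to K_0(A)$ with $\rho\chi_k\to c^{-1}\rho$ pointwise.
To find them, choose values on a basis of $N'/\Tor N'$.
It follows that $\rho\tr(\chi_k)\to\rho$ pointwise.
Hence the maps
\[
\sigma_k=\chi_k|_N+(\iota-\tr(\chi_k))\sigma
\]
satisfy $\tr(\sigma_k)=\iota|_N$ and $\rho\sigma_k\to c^{-1}\rho$ pointwise on $N$.
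A diagonal choice along an exhausting sequence of submodules gives $\theta_0$ satisfying \ref{R:tr} and \ref{R:pair}.
If $\rho(x)\gg0$ and $(x_j)_j$ represents $\theta_0(x)$, then $\rho(x_j)\to c^{-1}\rho(x)$.
So $x_j$ is positive for large $j$, which gives \ref{R:pos}.
Now apply Theorem \ref{thm:range}.
The converse is Proposition \ref{prop:necessary}.
\end{proof}

The first hypothesis holds when $A$ has real rank zero, since $\rho(K_0(A))$ is then dense \cite{Ro04}.
The second holds when $A$ has at most one trace, and whenever $\cC=\Hilb(G,\omega)$.

\begin{corollary}\label{cor:grouprange}
Let $A$ be classifiable, let a finite group $G$ act on $KT_u(A)$, and let $[\omega]\in H^3(G,\bT)$.
The action is induced by a Rokhlin $G$-kernel on $A$ with lifting obstruction $[\omega]$ if and only if it makes $KT(A)$ a Rokhlin $\bZ[G]$-module.
In particular, this does not depend on $[\omega]$.
If $\overline{\rho(K_0(A))}$ is a linear subspace, it happens if and only if $K_0(A)$ and $K_1(A)$ are completely cohomologically trivial.
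\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:range} to $\Hilb(G,\omega)$.
Since $G$ fixes $[1_A]$, an action inducing the given module satisfies $g\rhd A\cong A$ for all $g$.
By Remark \ref{rem:kernels} it comes from an $\omega$-anomalous action.
The last statement follows from Corollary \ref{cor:simple} and Lemma \ref{lem:CCT}.
\end{proof}

\begin{remark}
Let $G$ be a non-trivial finite group.
Suppose that $A$ is classifiable with $K_0(A)=\mathbb Q$, $K_1(A)=\bZ[G]$ and more than one trace.
Then $A$ does not have real rank zero and does not absorb $M_{|G|^\infty}$.
Let $G$ act trivially on $K_0(A)$, by translation on $K_1(A)$, and by arbitrary affine homeomorphisms on $T(A)$.
By Corollaries \ref{cor:kernels} and \ref{cor:grouprange}, for each class in $H^3(G,\bT)$ this action is induced by a Rokhlin $G$-kernel with that lifting obstruction, unique up to conjugacy.

On the other hand, complete cohomological triviality is not sufficient in general.
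Let $K_0(A)=\bZ[G]$ with the translation action and $[1_A]=\sum_gg$, let $K_1(A)=0$, and let $A$ have a unique trace with $\rho(g)=|G|^{-1}$ for all $g\in G$.
Definition \ref{def:Rmodule} would force $\theta_T=|G|^{-1}$, and hence $|G|^{-2}\in\overline{\rho(K_0(A))}=|G|^{-1}\bZ$.
So no Rokhlin $G$-kernel induces this action.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS17} S.~Barlak and G.~Szab\'o, \emph{Rokhlin actions of finite groups on UHF-absorbing C$^*$-algebras}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{BSV17} S.~Barlak, G.~Szab\'o and C.~Voigt, \emph{The spatial Rokhlin property for actions of compact quantum groups}, J. Funct. Anal. 272 (2017).

\bibitem{BGR77} L.~G. Brown, P.~Green and M.~A. Rieffel, \emph{Stable isomorphism and strong Morita equivalence of C$^*$-algebras}, Pacific J. Math. 71 (1977).

\bibitem{CGSTW} J.~R. Carri\'on, J.~Gabe, C.~Schafhauser, A.~Tikuisis and S.~White, \emph{Classifying $*$-homomorphisms I: Unital simple nuclear C$^*$-algebras}, arXiv:2307.06480.

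\bibitem{CHJ24} Q.~Chen, R.~Hern\'andez Palomares and C.~Jones, \emph{K-theoretic classification of inductive limit actions of fusion categories on AF-algebras}, Comm. Math. Phys. 405 (2024).

\bibitem{Co77} A.~Connes, \emph{Periodic automorphisms of the hyperfinite factor of type II$_1$}, Acta Sci. Math. (Szeged) 39 (1977).

\bibitem{Cu81} J.~Cuntz, \emph{K-theory for certain C$^*$-algebras}, Ann. of Math. 113 (1981).

\bibitem{DL96} M.~Dadarlat and T.~A. Loring, \emph{A universal multicoefficient theorem for the Kasparov groups}, Duke Math. J. 84 (1996).

\bibitem{EHS80} E.~G. Effros, D.~E. Handelman and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. 102 (1980).

\bibitem{El96} G.~A. Elliott, \emph{An invariant for simple C$^*$-algebras}, in: Canadian Mathematical Society 1945--1995, Vol. 3, 1996.

\bibitem{EG23} S.~Evington and S.~Gir\'on Pacheco, \emph{Anomalous symmetries of classifiable C$^*$-algebras}, Studia Math. 270 (2023).

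\bibitem{Ga20} J.~Gabe, \emph{A new proof of Kirchberg's $\mathcal O_2$-stable classification}, J. Reine Angew. Math. 761 (2020).

\bibitem{GM26} J.~Gabe and A.~Miller, \emph{$\mathrm K_1^\Delta$ for C$^*$-algebras}, arXiv:2610.06187.

\bibitem{GaSz24} J.~Gabe and G.~Szab\'o, \emph{The dynamical Kirchberg--Phillips theorem}, Acta Math. 232 (2024).

\bibitem{Gar26} E.~Gardella, \emph{A classification theorem for amenable, strongly outer actions}, arXiv:2612.11494.

\bibitem{GaSa16} E.~Gardella and L.~Santiago, \emph{Equivariant $*$-homomorphisms, Rokhlin constraints and equivariant UHF-absorption}, J. Funct. Anal. 270 (2016).

\bibitem{GP25} S.~Gir\'on Pacheco, \emph{A classification of anomalous actions through model action absorption}, arXiv:2310.11537.

\bibitem{GKN26} S.~Gir\'on Pacheco, K.~Kitamura and R.~Neagu, \emph{Quasicentral approximation properties for actions of unitary tensor categories}, arXiv:2612.07496.

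\bibitem{GN23} S.~Gir\'on Pacheco and R.~Neagu, \emph{An Elliott intertwining approach to classifying actions of C$^*$-tensor categories}, arXiv:2310.18125.

\bibitem{GS26} S.~Gir\'on Pacheco and G.~Szab\'o, \emph{Classification of anomalous actions of finite groups with the Rokhlin property}, arXiv:2608.09517.

\bibitem{Hi54} D.~G. Higman, \emph{Modules with a group of operators}, Duke Math. J. 21 (1954).

\bibitem{Ho52} A.~J. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Research Nat. Bur. Standards 49 (1952).

\bibitem{Iz00} M.~Izumi, \emph{The structure of sectors associated with Longo--Rehren inclusions I}, Comm. Math. Phys. 213 (2000).

\bibitem{Iz04I} M.~Izumi, \emph{Finite group actions on C$^*$-algebras with the Rohlin property I}, Duke Math. J. 122 (2004).

\bibitem{Iz04II} M.~Izumi, \emph{Finite group actions on C$^*$-algebras with the Rohlin property II}, Adv. Math. 184 (2004).

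\bibitem{Jo80} V.~F.~R. Jones, \emph{Actions of finite groups on the hyperfinite type II$_1$ factor}, Mem. Amer. Math. Soc. 28 (1980), no. 237.

\bibitem{KPW04} T.~Kajiwara, C.~Pinzari and Y.~Watatani, \emph{Jones index theory for Hilbert C$^*$-bimodules and its equivalence with conjugation theory}, J. Funct. Anal. 215 (2004).

\bibitem{KT} K.~Kodaka and T.~Teruya, \emph{The Rohlin property for coactions of finite dimensional C$^*$-Hopf algebras on unital C$^*$-algebras}, arXiv:1209.4136.

\bibitem{La68} A.~J. Lazar, \emph{Spaces of affine continuous functions on simplexes}, Trans. Amer. Math. Soc. 134 (1968).

\bibitem{LR95} R.~Longo and K.-H. Rehren, \emph{Nets of subfactors}, Rev. Math. Phys. 7 (1995).

\bibitem{NT13} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem{NY16} S.~Neshveyev and M.~Yamashita, \emph{Drinfeld center and representation theory for monoidal categories}, Comm. Math. Phys. 345 (2016).

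\bibitem{Ro04} M.~R{\o}rdam, \emph{The stable and the real rank of $\cZ$-absorbing C$^*$-algebras}, Internat. J. Math. 15 (2004).

\bibitem{RS87} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. 55 (1987).

\bibitem{Sch03} C.~Schochet, \emph{A Pext primer: pure extensions and $\lim^1$ for infinite abelian groups}, NYJM Monographs 1, 2003.

\bibitem{TW07} A.~S. Toms and W.~Winter, \emph{Strongly self-absorbing C$^*$-algebras}, Trans. Amer. Math. Soc. 359 (2007).

\end{thebibliography}
\end{document}
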